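\documentclass[a4paper,UKenglish]{lipics-v2021}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\xc}{xc}
\DeclareMathOperator{\sxc}{sxc}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\viol}{viol}
\title{A dichotomy for semidefinite lifts of matching polytopes on graphs that forbid a minor}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Semidefinite programming}
\keywords{matching polytope, semidefinite lift, planar graph, graph minor}
\nolinenumbers
\hideLIPIcs

\begin{document}
\maketitle

\begin{abstract}
We determine how large a semidefinite program must be to describe the matching polytopes of a proper minor-closed graph class, up to a polylogarithmic factor in the exponent. The main result is that some planar graphs with $n$ vertices and maximum degree 3 need size $2^{\Omega(\sqrt n/\log^3 n)}$, even if a relative error of $1/(2n)$ is allowed. In contrast, the perfect matchings of a planar graph are known to have a linear program of polynomial size. It follows that a minor-closed class has semidefinite lifts of polynomial size exactly when it omits some planar graph. The lower bound also holds for $T$-joins in apex graphs. The proof treats unmatched vertices as parity defects absorbed by an apex vertex, and combines this view with low-degree square roots of matrix-valued functions.
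\end{abstract}

\section{Introduction}

This article concerns semidefinite programs for maximum weight matching on graphs that forbid a minor. A program may use auxiliary variables, and its feasible region must project onto the matching polytope. In 2014, Rothvoss proved that linear programs of this kind are exponentially large on complete graphs \cite{Rot}. A preprint of October 2026 proves the same for semidefinite programs \cite{OAI}. On planar graphs, however, Barahona described the \emph{perfect} matchings by a linear program of polynomial size \cite{Bar}.

In counting complexity, planarity stops helping once vertices may stay unmatched. Meng and Pan \cite{MP} recently used this effect to show that a single apex vertex of unbounded degree destroys the planar matchgate algorithms for \#CSP. We show that the same mechanism rules out small semidefinite programs. Together with standard upper bounds, this gives a dichotomy over all minor-closed classes.

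\subsection{The study of matching polytopes}

The \emph{matching polytope} $P(G)$ of a graph $G=(V,E)$ is the convex hull of the incidence vectors of its matchings. Write $E(U)$ for the edges inside $U\subseteq V$ and $\delta(U)$ for the edges leaving $U$. Edmonds \cite{Edm} proved that $P(G)$ is described by
\begin{equation}\label{eq:edmonds}
x\ge0,\qquad x(\delta(v))\le1\quad(v\in V),\qquad 2x(E(U))\le|U|-1\quad(|U|\text{ odd}).
\end{equation}

\begin{definition}
A \emph{semidefinite lift of size $r$} of a convex set $Q$ expresses $Q$ as an affine image of an affine section of the cone of real positive semidefinite (psd) $r\times r$ matrices. The least such $r$ is $\sxc(Q)$. A \emph{linear lift} uses diagonal matrices only, and its least size is $\xc(Q)\ge\sxc(Q)$.
\end{definition}

Yannakakis \cite{Yan} excluded small symmetric linear lifts for matchings in complete graphs, and Rothvoss \cite{Rot} removed the symmetry assumption. The semidefinite case took longer. Lee, Raghavendra and Steurer \cite{LRS} proved superpolynomial bounds for the cut, stable set and travelling salesman polytopes. For matchings, Braun et al.\ \cite{BBH} treated symmetric lifts. The preprint \cite{OAI} shows that, for every fixed $0<\rho<1$, the matrix $|M\cap\delta(U)|-1+\rho$ of $K_n$ has psd rank $2^{\Omega(n)}$. Kothari and Lin \cite{KL} give exponential bounds for constraint satisfaction problems.

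\subsection{Matching polytopes on different minor-closed graph classes}

Barahona \cite{Bar} gave linear lifts of polynomial size for perfect matchings and $T$-joins in planar graphs. Gerards \cite{Ger} extended them to every fixed surface. These lifts do not cover $P(G)$, because the usual reduction from matchings to perfect matchings joins two copies of $G$ and does not preserve planarity. On graphs of bounded treewidth, $P(G)$ has a linear lift of size $O(n)$ \cite{KKT}.

Lower bounds for planar graphs are usually transferred from general graphs by crossover gadgets, as Avis and Tiwary did for stable sets \cite{AT}. For perfect matchings such gadgets do not exist \cite{GKM}, and Barahona's theorem shows that the bound of \cite{OAI} has no planar counterpart for perfect matchings. We know of no earlier superpolynomial bound on $\sxc(P(G))$ in any proper minor-closed class.

\subsection{Counting problems and apex vertices}

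An \emph{apex graph} is a graph that becomes planar when one vertex is deleted. Counting the perfect matchings of a planar graph takes polynomial time \cite{Kas}, whereas counting all of its matchings is \#P-hard \cite{Jer}. Meng and Pan \cite{MP} classify Boolean \#CSP on graphs that forbid a clique as a minor. We take two ideas from their work.
\begin{enumerate}
\item An apex vertex carrying the parity signature $[1,0,1,0,\dots]$ absorbs the unmatched vertices of a planar graph. Thus parity may fail at arbitrarily many places in the plane.
\item A parity constraint of large arity can be split along a path whose edges each carry one \emph{information bit}. This is their \emph{path gadget}.
\end{enumerate}
Table \ref{tab} shows the position of our result.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}
\hline
 & General graphs & Planar graphs\\ \hline
Counting perfect matchings & \#P-hard \cite{Val} & polynomial \cite{Kas}\\ \hline
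Counting matchings & \#P-hard & \#P-hard \cite{Jer}\\ \hline
Semidefinite lifts, perfect matchings & $2^{\Theta(n)}$ \cite{OAI} & polynomial \cite{Bar}\\ \hline
Semidefinite lifts, matchings & $2^{\Theta(n)}$ \cite{OAI} & \textbf{Our result:} $2^{n^{1/2+o(1)}}$\\ \hline
\end{tabular}
\caption{Counting complexity and worst-case size of semidefinite lifts.}\label{tab}
\end{table}

\subsection{Our results and approaches}

We first state the results for forbidden cliques. The full version is Theorem \ref{thm:full} in Section \ref{sec:main}.

\begin{theorem}\label{thm:weak}
Fix $t$, and consider the $K_t$-minor-free graphs $G$ with at most $n$ vertices.
\begin{enumerate}
\item If $t\le4$, then $\xc(P(G))=O(n)$.
\item If $t\ge5$, the maximum of $\sxc(P(G))$ lies between $2^{\Omega(\sqrt n/\log^3n)}$ and $2^{O(\sqrt n)}$.
\item If $t\ge6$, some of their $T$-join polytopes need semidefinite lifts of size $2^{\Omega(\sqrt n/\log^3n)}$.
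\end{enumerate}
\end{theorem}

The upper bounds are standard, and our contribution is the lower bound. Its proof has three parts.

In the first part, we use path gadgets to build a planar network of parity constraints. Each constraint chooses a satisfying local assignment \emph{independently} of the others. When two neighbours disagree, a vertex between them stays unmatched. Hence a whole product space embeds in the set of matchings. This step has no analogue for perfect matchings.

In the second part, we consider a psd-valued function on this product space. We divide the network into blocks, keep a small random part of each block, and average over the rest. We prove that the averaged function has a square root that is exponentially close to a function of low degree. The network has about $K^2$ blocks, while the useful degree is only about $K$, so we cannot afford a constant-factor loss per block. A Schatten norm with exponent about $1+1/\log K$ avoids this loss.

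In the third part, we arrange that the kept parts contain a large grid without defects. Neighbouring blocks must agree on where the grid crosses their common border, yet each block needs fresh randomness. We therefore choose each crossing point in two steps. A pseudo-density on the grid then shows that the slack of an odd-set inequality is far from every low-degree sum of squares.

Several ingredients have earlier sources. Testing low-degree squares against a pseudo-density is the method of \cite{LRS}. The pseudo-density is a version of Grigoriev's for parity constraints \cite{Gri}. Slack matrices that count violated parity constraints appear in the work of G\"o\"os, Jain and Watson \cite{GJW}. Our proof of the planar bound does not use \cite{OAI} or \cite{KL}. We have not compared it with their proofs, and we claim no priority for the general principle behind Section \ref{sec:roots}.

\subsection{Organization}

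Section \ref{sec:pre} collects the tools, and Section \ref{sec:main} states the full results. Section \ref{sec:upper} gives the upper bound. Section \ref{sec:roots} constructs the square roots. Sections \ref{sec:planar} and \ref{sec:apex} prove the lower bounds for planar and apex graphs. Section \ref{sec:concl} lists the remaining questions.

\section{Preliminaries}\label{sec:pre}

Logarithms have base 2, and $[k]=\{1,\dots,k\}$. An expectation over a finite set refers to the uniform distribution. A vector over $\F_2$ is \emph{even} or \emph{odd} according to its Hamming weight.

\subsection{Treewidth and minors}

\begin{theorem}[\cite{RS,AST}]\label{thm:tw}
A minor-closed class that omits a planar graph has bounded treewidth. In every proper minor-closed class, the graphs with $n$ vertices have treewidth $O(\sqrt n)$.
\end{theorem}

\subsection{Lifts and factorizations}

The \emph{slack matrix} of a system of inequalities describing a polytope has a row for each inequality and a column for each vertex. If all rows are nonnegative combinations of the same $r$ nonnegative vectors, the polytope has a linear lift of size at most $r$ \cite{Yan}. Taking a face or a projection does not increase $\sxc$.

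The next lemma combines the factorization theorem of \cite{FMP,GPT} with a rescaling in the style of \cite{BDP}.

\begin{lemma}\label{lem:fact}
Suppose $\sxc(Q)\le r-1$. Let $h_i$ be finitely many affine functions that are nonnegative on $Q$, and let $x_j$ be finitely many points of $Q$, with $0<h_i(x_j)\le\Delta$. Then there are psd matrices $A_i,B_j$ of a common order at most $r$ such that
\[
h_i(x_j)=\tr(A_iB_j),\qquad \tr A_i\le\Delta,\qquad \tr B_j\le r.
\]
\end{lemma}
\begin{proof}
Pass to the smallest face of the psd cone that contains the affine section. The section then contains a positive definite matrix. By strong duality, the pullback of $h_i$ to the section has the form $X\mapsto\tr(A'_iX)+c_i$ with $A'_i\succeq0$ and $c_i\ge0$. Choose a preimage $X_j$ of $x_j$, and put $A_i=A'_i\oplus c_i$ and $B_j=X_j\oplus1$.

Compress all matrices to the span of the ranges of the $B_j$. Let $\bar B$ maximize the determinant on the convex hull of the $B_j$, so that $\bar B$ is positive definite. Replace $B_j$ by $\bar B^{-1/2}B_j\bar B^{-1/2}$ and $A_i$ by $\bar B^{1/2}A_i\bar B^{1/2}$. The maximizer is now the identity $I$. Differentiating $\det(I+s(B_j-I))$ at $s=0$ gives $\tr B_j\le\tr I\le r$. Since $I$ is a convex combination of the $B_j$, we also get $\tr A_i\le\Delta$.
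\end{proof}

\subsection{Matrix inequalities}

Let $q\ge2$ and $p=q/(q-1)$, so that $1<p\le2$. We write $\|\cdot\|_F$ for the Frobenius norm. We use three standard facts about psd matrices \cite{Bha}.
\begin{itemize}
\item The function $X\mapsto\tr X^p$ is convex, with gradient $pX^{p-1}$.
\item If $X\preceq X'$, then $X^{p-1}\preceq (X')^{p-1}$.
\item H\"older's inequality $\tr(XY)\le(\tr X^p)^{1/p}(\tr Y^q)^{1/q}$ holds.
\end{itemize}
For a random psd matrix $F$, put $\Ent(F)=\E\tr F^p-\tr(\E F)^p\ge0$. The following is the two-variable case of the subadditivity theorem of Chen and Tropp, rearranged.

\begin{theorem}[\cite{CT}]\label{thm:CT}
If $F$ is a psd-valued function of two independent, finitely valued random variables $\xi_1,\xi_2$, then
\[
\Ent(\E[F\mid\xi_1])+\Ent(\E[F\mid\xi_2])\le\Ent(F).
\]
\end{theorem}

It implies an inequality of Shearer type.

\begin{lemma}\label{lem:shearer}
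Let $F$ be a psd-valued function of independent, finitely valued random variables $y_1,\dots,y_s$. Let $J\subseteq[s]$ be a random set, independent of $y$, that contains each index with probability at most $\sigma$. Then
\[
\E_{J,y}\tr\bigl(\E[F\mid y_J]\bigr)^p\le\tr(\E F)^p+\sigma\Ent(F).
\]
\end{lemma}
\begin{proof}
For a fixed set $J$, let $e(J)=\Ent(\E[F\mid y_J])$. This is monotone in $J$ by convexity. Apply Theorem \ref{thm:CT} to $\E[F\mid y_{J\cup J'}]$, conditionally on $y_{J\cap J'}$. This gives $e(J)+e(J')\le e(J\cup J')+e(J\cap J')$. Hence, for $i\in J$,
\[
e(J\cap[i])-e(J\cap[i-1])\le e([i])-e([i-1]).
\]
Summing over $i\in J$ and averaging over $J$ gives $\E\,e(J)\le\sigma\,e([s])$.
\end{proof}

\section{Main results}\label{sec:main}

For an even set $T$ of vertices, a \emph{$T$-join} is an edge set whose vertices of odd degree are exactly those in $T$. The $T$-join polytope is the convex hull of the $T$-joins.

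\begin{theorem}\label{thm:full}
\begin{enumerate}
\item If $G$ has $n$ vertices and treewidth at most $w\ge1$, then $\xc(P(G))\le2^{O(w)}n$.
\item For all sufficiently large $n$, there is a planar graph $G$ with $n$ vertices and maximum degree 3 such that every convex set $Q$ with
\[
P(G)\subseteq Q\subseteq\Bigl(1+\frac1{2n}\Bigr)P(G)
\]
satisfies $\sxc(Q)\ge2^{\Omega(\sqrt n/\log^3n)}$.
\item Among graphs with at most $n$ vertices, some apex graph has a $T$-join polytope, and some planar claw-free graph has a stable set polytope, with $\sxc\ge2^{\Omega(\sqrt n/\log^3n)}$.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:tw} and the first two statements give the dichotomy.

\begin{corollary}\label{cor:dich}
Let $\mathcal C$ be a proper minor-closed class. If $\mathcal C$ omits a planar graph, its matching polytopes have linear lifts of size $O(n)$. Otherwise, the maximum of $\sxc(P(G))$ over the graphs of $\mathcal C$ with at most $n$ vertices lies between $2^{\Omega(\sqrt n/\log^3n)}$ and $2^{O(\sqrt n)}$.
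\end{corollary}

\begin{remark}
Theorem \ref{thm:weak} follows because $K_4$ is planar, planar graphs have no $K_5$ minor, and apex graphs have no $K_6$ minor. For the class of all graphs, the size is $2^{\Theta(n)}$ by \cite{OAI} and the first statement of Theorem \ref{thm:full}.
\end{remark}

\section{A linear lift for graphs of small treewidth}\label{sec:upper}

The first statement of Theorem \ref{thm:full} can be obtained from dynamic programming \cite{MRC}. For completeness we give a direct proof with information bits.

\begin{proof}[Proof of Theorem \ref{thm:full}(1)]
Add a loop at every vertex, and let $E^\circ$ be the set of edges and loops. Then $|E^\circ|\le(w+1)n$. Extend each matching $M$ to $M^\circ$ by adding the loops at its unmatched vertices. For odd $U$, let $\delta^\circ(U)$ consist of $\delta(U)$ and the loops in $U$. The slack of $U$ in \eqref{eq:edmonds} is $|M^\circ\cap\delta^\circ(U)|-1$.

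Root a tree decomposition of width at most $w$, and assign each element of $E^\circ$ to a bag containing its ends. At each node, merge one at a time the elements assigned to it and the sets formed at its children. This gives a binary tree with leaf set $E^\circ$. For each set $X$ in this tree, at most $w+1$ vertices are incident with both $X$ and $E^\circ\setminus X$. The \emph{state} of $M$ at $X$ records which of these vertices are covered by $M^\circ\cap X$.

Let $\pi_X\in\{0,1\}$ be the parity of $|M^\circ\cap\delta^\circ(U)\cap X|$. It equals the parity of the number of vertices of $U$ covered by $M^\circ\cap X$. Hence it is determined by $U$ and the state at $X$. For siblings $X,X'$ we have $\pi_X+\pi_{X'}-\pi_{X\cup X'}=2\pi_X\pi_{X'}$, and $\pi_{E^\circ}=1$. Summing over all sibling pairs gives
\[
|M^\circ\cap\delta^\circ(U)|-1=2\sum_{\{X,X'\}}\pi_X\pi_{X'}.
\]
As a function of $M$, each product is a sum of indicators of pairs of states. There are at most $4^{w+1}|E^\circ|$ such indicators in total. The other inequalities of \eqref{eq:edmonds} contribute $|E^\circ|$ further rows.
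\end{proof}

\section{Square roots of low degree}\label{sec:roots}

This section proves the analytic part of the lower bound. Let $Y$ be a product of finite sets. We call its coordinates \emph{sites} and partition them into \emph{blocks} $1,\dots,\ell$.

\begin{definition}\label{def:scheme}
A \emph{sampling scheme} with parameters $(\sigma_b,a_b)_{b\le\ell}$ treats the blocks in order. At block $b$ it takes two steps.
\begin{enumerate}
\item It draws a \emph{label}. Together with the earlier outcomes, the label determines a set $J_b$ of \emph{active} sites of the block, and a partition of the assignments to $J_b$ into classes of size at most $a_b$. Given the earlier outcomes, each site is active with probability at most $\sigma_b$.
\item It draws a uniform assignment to $J_b$ and records only its class $Z_b$.
\end{enumerate}
We write $\omega$ for the sequence of all labels and classes, and $Z=\prod_bZ_b$. A function on $Z$ has \emph{degree at most $j$} if it is a sum of functions that each depend on at most $j$ blocks.
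\end{definition}

For a function $B$ on $Y$ and $z\in Z$, let $g_\omega(z)$ be the average of $B(y)$ over the $y\in Y$ that agree with $z$ on all active sites.

\begin{lemma}\label{lem:roots}
Let $q\ge2$ and $\theta\ge1$, and suppose that a sampling scheme satisfies
\begin{equation}\label{eq:cond}
\sigma_b\,q\,\theta^2(\ell a_b)^{2/q}\le1\qquad\text{for all }b.
\end{equation}
Let $B$ map $Y$ to psd matrices of order at most $r$ and trace at most $r$. Let $j\ge0$ be an integer. Then for every $\omega$ there is a matrix-valued function $R_\omega=R_\omega^{\rm lo}+R_\omega^{\rm hi}$ on $Z$ such that $R_\omega(z)^{\mathsf T}R_\omega(z)=g_\omega(z)$, the function $R^{\rm lo}_\omega$ has degree at most $j$, and
\[
\E_\omega\E_{z\in Z}\|R^{\rm hi}_\omega(z)\|_F^2\le2r^2\theta^{-(j+1)}.
\]
\end{lemma}

\subsection{Overview of the construction}

We remove the blocks one at a time. The dependence on a block is absorbed into a larger psd matrix, in which the nonconstant part is magnified by a weight. This increases the trace of the $p$-th power. The averaging over the inactive sites decreases it by at least as much. At the end, H\"older's inequality shows that the magnified parts are small.

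\subsection{Removing one block}

Let $Z_0$ be a nonempty finite set and $w\ge1$. Fix an orthonormal basis $\varphi_0=1,\varphi_1,\varphi_2,\dots$ of the real functions on $Z_0$ with the uniform measure. For $z\in Z_0$, define the column vector
\[
u_z=\bigl(1,\ w^{-1/2}\varphi_1(z),\ w^{-1/2}\varphi_2(z),\dots\bigr)^{\mathsf T}.
\]

\begin{lemma}\label{lem:one}
Let $(F_z)_{z\in Z_0}$ be psd matrices of order $N$, and let $M=\E_zF_z$. There is a psd matrix $F'$ of order $N|Z_0|$ such that $(u_z\otimes I)^{\mathsf T}F'(u_z\otimes I)=F_z$ for all $z$, and
\[
\tr (F')^p\le\tr M^p+qw^2\bigl(\E_z\tr F_z^p-\tr M^p\bigr).
\]
\end{lemma}
\begin{proof}
Write $F_z^{1/2}=\sum_i\varphi_i(z)C_i$, where the $C_i$ are symmetric. Form the block row $C=[\,C_0\ \ \sqrt wC_1\ \ \sqrt wC_2\ \cdots]$ and put $F'=C^{\mathsf T}C$. Then $C(u_z\otimes I)=F_z^{1/2}$, which gives the first assertion.

Let $\Sigma=\sum_{i\ge1}C_i^2=\E_z(F_z^{1/2}-C_0)^2$. Then $M=C_0^2+\Sigma$. The nonzero eigenvalues of $F'$ are those of $L=CC^{\mathsf T}=M+(w-1)\Sigma$, and $L\preceq wM$. Convexity and operator monotonicity give
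\begin{equation}\label{eq:one1}
\tr L^p-\tr M^p\le p(w-1)\tr(L^{p-1}\Sigma)\le pw^2\tr(M^{p-1}\Sigma).
\end{equation}

Next, all real numbers $x,s\ge0$ satisfy
\begin{equation}\label{eq:scalar}
(p-1)s^{2p-2}(x-s)^2\le x^{2p}-s^{2p}-ps^{2p-2}(x^2-s^2).
\end{equation}
This is clear for $s=0$. Otherwise we may scale to $s=1$. The inequality then reads $(2p-1)x^2\le x^{2p}+(2p-2)x$, which is the weighted inequality of arithmetic and geometric means.

Take orthonormal eigenbases of $F_z^{1/2}$ and $M^{1/2}$. Apply \eqref{eq:scalar} to each pair of eigenvalues, multiply by the squared inner product of the two eigenvectors, and sum. We obtain
\[
(p-1)\tr\bigl(M^{p-1}(F_z^{1/2}-M^{1/2})^2\bigr)\le\tr F_z^p-\tr M^p-p\tr\bigl(M^{p-1}(F_z-M)\bigr).
\]
The last term averages to zero over $z$. Moreover, $\E_z(F_z^{1/2}-M^{1/2})^2=\Sigma+(C_0-M^{1/2})^2\succeq\Sigma$. Hence $(p-1)\tr(M^{p-1}\Sigma)\le\E_z\tr F_z^p-\tr M^p$. Now use \eqref{eq:one1} and $q=p/(p-1)$.
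\end{proof}

\subsection{Removing all blocks}

\begin{proof}[Proof of Lemma \ref{lem:roots}]
Put $w_b=\theta(\ell a_b)^{1/q}$ and $c_b=qw_b^2\ge1$. Condition \eqref{eq:cond} says that $c_b\sigma_b\le1$. Write $y_b$ for the assignment to block $b$. We construct psd-valued functions $F^{(b)}(y_{b+1},\dots,y_\ell)$ that depend on the first $b$ outcomes, starting from $F^{(0)}=B$.

Fix the first $b-1$ outcomes and $y_{b+1},\dots,y_\ell$, and regard $F=F^{(b-1)}$ as a function of $y_b$. Once outcome $b$ is drawn, let $F_z=\E[F\mid y_{J_b}=z]$ for $z\in Z_b$. Let $F^{(b)}$ be the matrix that Lemma \ref{lem:one} gives for weight $w_b$. We use the same basis of functions on $Z_b$ for all $y_{b+1},\dots,y_\ell$.

Now average over outcome $b$. Given the label, a uniform element of the random class $Z_b$ is a uniform assignment to $J_b$. So Lemma \ref{lem:shearer} gives $\E\tr F_z^p\le\tr(\E F)^p+\sigma_b\Ent(F)$. The matrix $M=\E_{z\in Z_b}F_z$ has mean $\E F$, so $\E\tr M^p\ge\tr(\E F)^p$ by convexity. Therefore
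\begin{align*}
\E\tr(F^{(b)})^p&\le c_b\,\E\tr F_z^p-(c_b-1)\,\E\tr M^p\\
&\le\tr(\E F)^p+c_b\sigma_b\Ent(F)\le\E\tr F^p.
\end{align*}
Averaging over the remaining variables and iterating, we see that $\Gamma=F^{(\ell)}$ satisfies
\begin{equation}\label{eq:gamma}
\E_\omega\tr\Gamma^p\le\E_y\tr B(y)^p\le r^p.
\end{equation}

Let $U_z=u_{z_\ell}\otimes\dots\otimes u_{z_1}\otimes I$. Compression by a fixed matrix commutes with averaging, so Lemma \ref{lem:one} gives $U_z^{\mathsf T}\Gamma U_z=g_\omega(z)$ by induction. Define $R_\omega(z)=\Gamma^{1/2}U_z$.

For a multi-index $\alpha$, let $|\alpha|$ be the number of its nonzero entries. Let $e_\alpha$ be the corresponding standard basis vector, and let $\varphi_\alpha(z)=\prod_b\varphi_{\alpha_b}(z_b)$. Then
\[
R_\omega(z)=\sum_\alpha\varphi_\alpha(z)R_\alpha,\qquad R_\alpha=\Bigl(\prod_{b:\alpha_b\ne0}w_b^{-1/2}\Bigr)\Gamma^{1/2}(e_\alpha\otimes I).
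\]
Thus $\sum_\alpha\theta^{|\alpha|}\|R_\alpha\|_F^2=\tr(\Gamma\Lambda)$, where $\Lambda$ is diagonal and has at most $r$ entries $\prod_{b:\alpha_b\ne0}(\theta/w_b)$ for each $\alpha$. By the choice of the weights,
\[
\tr\Lambda^q\le r\prod_b\bigl(1+a_b(\theta/w_b)^q\bigr)=r(1+1/\ell)^\ell\le er.
\]
H\"older's inequality, Jensen's inequality and \eqref{eq:gamma} give $\E_\omega\tr(\Gamma\Lambda)\le r(er)^{1/q}\le2r^2$. Let $R^{\rm lo}_\omega$ collect the terms with $|\alpha|\le j$, and let $R^{\rm hi}_\omega$ collect the others. The bound follows because the $\varphi_\alpha$ are orthonormal.
\end{proof}

\section{Hardness for matchings on planar graphs}\label{sec:planar}

We now prove the second statement of Theorem \ref{thm:full}. The proof has four steps.
\begin{enumerate}
\item Express violated parity constraints as slacks of odd-set inequalities.
\item Build a planar network with a sampling scheme that satisfies \eqref{eq:cond}.
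\item Find a large grid without defects among the active sites.
\item Apply a pseudo-density on this grid to the square root from Lemma \ref{lem:roots}.
\end{enumerate}

\subsection{Realizing parity constraints with path gadgets}

Let $H$ be a planar graph without isolated vertices. A \emph{test} is a pair $(S,\kappa)$, where $S\subseteq V(H)$ and $\kappa\in\F_2^{\delta(S)}$ is odd. For $y\in\F_2^{E(H)}$, put
\[
\viol(S,\kappa;y)=\#\{v\in S: y|_{\delta(v)}\text{ is odd}\}+\#\{e\in\delta(S):y_e\ne\kappa_e\}.
\]

\begin{lemma}\label{lem:gadget}
There is a planar graph $G$ with $10|E(H)|$ vertices and maximum degree 3, with a matching $M_y$ for every $y$ and an odd set $U_{S,\kappa}$ for every test, such that
\[
|U_{S,\kappa}|-2|M_y\cap E(U_{S,\kappa})|=\viol(S,\kappa;y).
\]
\end{lemma}
\begin{proof}
We use a variant of Fisher's gadget \cite{Fis}. A \emph{paw} is a triangle $abc$ with a pendant edge $cd$. Deleting an even subset of $\{a,b,d\}$ leaves a graph with a perfect matching. Deleting an odd subset leaves a graph with a matching that misses exactly one vertex.

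Replace a vertex of degree $s$ by a path gadget of $s$ paws, in which $b_i$ is joined to $a_{i+1}$ for $i<s$. Associate $d_1,\dots,d_s$ with the incident edges in their cyclic order. Replace each edge $e=uv$ by a path $d\,e_u\,e_v\,d'$, where $d$ and $d'$ are associated with $e$ in the gadgets of $u$ and $v$. The resulting graph $G$ is planar and has the stated size and degree.

If $y_e=1$, put $de_u$ and $e_vd'$ in $M_y$. Otherwise put $e_ue_v$ in $M_y$. Within a gadget, use $b_ia_{i+1}$ exactly when the first $i$ incident values of $y$ have odd sum. This is the information bit. Every paw but the last now has an even number of $a,b,d$ covered, and the last has the parity of $y|_{\delta(v)}$. Complete the matching inside the paws. It misses one vertex in the gadget of $v$ if $y|_{\delta(v)}$ is odd, and none otherwise.

Let $U_{S,\kappa}$ consist of the following vertices:
\begin{itemize}
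\item the gadgets of the vertices of $S$;
\item both $e_u$ and $e_v$, for each edge $e=uv$ inside $S$;
\item $e_u$, for each $e=uv\in\delta(S)$ with $u\in S$ and $\kappa_e=1$.
\end{itemize}
This set is odd because $\kappa$ is odd. Exactly one edge of $G$ leaves it for each $e\in\delta(S)$, and that edge is in $M_y$ exactly when $y_e\ne\kappa_e$. Finally, $|U|-2|M_y\cap E(U)|$ counts the unmatched vertices in $U$ and the edges of $M_y$ leaving $U$.
\end{proof}

\subsection{The network}

Let $K$ be a large integer. Set $q=\lceil\log K\rceil$, $\theta=2^{24}$ and $d=14$, and put
\begin{gather*}
c_1=96\,\theta^2\,2^{4d},\qquad c_2=48\,\theta^2\,2^{4c_1d},\\
\mu=c_1q,\qquad m=c_2q,\qquad d'=13+\lceil2\log(m\mu)\rceil.
\end{gather*}

The graph $H$ has distinguished vertices called \emph{sites}. A \emph{link} is a path of length two between two sites, with its own midpoint. A \emph{bundle} is a family of parallel links. A \emph{stub} is an edge from a site to a new vertex of degree one. Every edge of $H$ has exactly one end at a site, and we call it a \emph{port} of that site. There are two kinds of blocks.

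\subparagraph{Squares.}
There is a $K\times K$ array of squares. Each square is an $m\mu\times m\mu$ grid of sites, in which neighbours are joined by a bundle of $d'$ links. Its rows, and likewise its columns, are indexed by $(i,h)\in[m]\times[\mu]$ in lexicographic order. On each side of the square, the $\mu$ sites with first index $i$ form \emph{window $i$}. Each site on a side has $d$ \emph{outer ports} for that side. On the outer boundary of the array, these ports are stubs.

\subparagraph{Connectors.}
Between two adjacent squares there is a connector with $m$ sites. Its $i$-th site is joined by a bundle of $d$ links to every site in window $i$ of each of the two facing sides. These links use the outer ports.

\medskip
The windows are disjoint intervals, so $H$ is planar. It has $\ell\le3K^2$ blocks, and
\begin{equation}\label{eq:size}
|E(H)|=O(K^2m^2\mu^2d')=O(K^2\log^4K\,\log\log K).
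\end{equation}

A \emph{value} of a site is an even vector on its ports. Let $Y\subseteq\F_2^{E(H)}$ be the product of the value sets of all sites. A link is \emph{clean} if its two ports carry the same bit. A link that is not clean is permitted: it produces an unmatched vertex in Lemma \ref{lem:gadget}.

\subsection{Choosing the active sites}

We define a sampling scheme that treats all connectors first and then all squares. In each block, the class $Z_b$ will be a coset of a vector space $\Phi_b$.

\subparagraph{Connectors.}
The label is a uniform $i\in[m]$, and only site $i$ is active. There is a single class, namely the space $\Phi_b$ of all values of this site. We may take $\sigma_b=1/m$ and $a_b=2^{2\mu d}$.

\subparagraph{Squares.}
Give each side the label of the adjacent connector, or the number 1 if there is none. The label of the square is a uniform $h\in[\mu]$. For the left and right sides, with numbers $i$ and $i'$, activate the rows $(i,h)$ and $(i',h)$. For the top and bottom sides, activate two columns in the same way. The active sites form a connected subgraph of the grid. A site is active for at most two values of $h$, so we may take $\sigma_b=2/\mu$.

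The \emph{entry} of a side with number $i$ is its site $(i,h)$. The $d$ outer ports of the entry for that side are \emph{entry ports}, so the square has $4d$ entry ports.

Given values for the active sites, call the square \emph{sound} if every two neighbouring active sites in it are joined by a clean link. In that case choose a spanning tree of clean links on its active sites. Use a fixed rule that depends only on the active sites and on which links between them are clean. Let $\Phi_b$ be the space of assignments to the active sites that
\begin{itemize}
\item vanish outside the entry ports and the links of the tree, and
\item agree on the two ports of each link of the tree.
\end{itemize}
Every even vector on the entry ports extends to exactly one element of $\Phi_b$. If the square is not sound, put $\Phi_b=\{0\}$.

The class of an assignment is its coset modulo $\Phi_b$. Adding an element of $\Phi_b$ does not change which links between active sites of the square are clean. Hence these cosets form a partition, and we may take $a_b=2^{4d}$.

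\begin{lemma}\label{lem:param}
This scheme satisfies \eqref{eq:cond}.
\end{lemma}
\begin{proof}
Since $q\ge\max(2,\log K)$, we have $\ell^{2/q}\le48$. For a square, the left side of \eqref{eq:cond} is at most $(2/c_1)\cdot48\,\theta^2\,2^{4d}=1$. For a connector, $a_b^{2/q}=2^{4c_1d}$, so it is at most $(1/c_2)\cdot48\,\theta^2\,2^{4c_1d}=1$.
\end{proof}

\subsection{Finding a grid without defects}

Draw $\omega$, and then draw a uniform $v\in Z$. Given all labels, $v$ is a uniform assignment to the active sites. The \emph{pattern} of $(\omega,v)$ consists of the labels and the set of clean links between active sites.

A square is \emph{good} if it is sound and each of its entries that faces a connector is joined to the active site of that connector by a clean link. Let $k=\lceil K/2\rceil$. The pattern is \emph{successful} if the array contains $k$ disjoint top--bottom paths of good squares, and also $k$ disjoint left--right paths of good squares.

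\begin{lemma}\label{lem:perc}
The pattern is successful with probability at least $1/2$.
\end{lemma}
\begin{proof}
Condition on the labels, and ignore one link in every bundle between active sites. At each site, the ports of the remaining links of these bundles form a proper subset of all its ports. They therefore carry independent uniform bits. So the remaining links are clean independently, each with probability $1/2$.

The goodness of different squares involves different bundles. For one square, the probability that some relevant bundle has no clean remaining link is at most
\[
2(m\mu)^2\,2^{-(d'-1)}+4\cdot2^{-(d-1)}\le2^{-10}.
\]
Hence any $s$ given squares are all bad with probability at most $2^{-10s}$.

Suppose there are fewer than $k$ disjoint top--bottom paths of good squares. By Menger's theorem, the bad squares together with fewer than $K/2$ good squares meet every top--bottom path of the array. By planar duality \cite{Kes}, this set contains a left--right path in which diagonal steps are allowed. More than half of its first $K$ squares are bad. A union bound over these squares and the bad subset bounds the probability by $K\cdot8^{K-1}\cdot2^K\cdot2^{-5K}\le1/4$. The other direction is symmetric.
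\end{proof}

For a successful pattern, choose such paths by a fixed rule, and call them \emph{vertical} and \emph{horizontal routes}. A route includes the connectors between its consecutive squares. Each block lies on at most one route of each direction, and every horizontal route shares a square with every vertical route. For $i\in[k]$, the \emph{terminal} $t_i$ is the first entry port on the top side of the first square of vertical route $i$. It is a stub.

Let $\mathcal L$ be the space of all $f\in\prod_b\Phi_b$, extended by zero to the inactive sites, that
\begin{itemize}
\item vanish outside the terminals and the clean links between active sites, and
\item agree on the two ports of every link.
\end{itemize}
For $f\in\mathcal L$, let $\tau(f)=\{i:f_{t_i}=1\}$. This set is even, because $f$ is even at every site and the ports of links come in equal pairs. Put $W(f)=\tau(f)\triangle\{1\}$.

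\begin{lemma}\label{lem:flow}
For a successful pattern, the following statements hold.
\begin{enumerate}
\item For distinct $i,i'\in[k]$ and any horizontal route, some $f\in\mathcal L$ has $\tau(f)=\{i,i'\}$ and is supported on this route and the vertical routes $i,i'$.
\item For $f\in\mathcal L$, we have $v+f\in Z$, and $(\omega,v+f)$ has the same pattern as $(\omega,v)$.
\item There is a test $(S,\kappa)$ such that $\viol(S,\kappa;y)=|W(f)|$ for every $f\in\mathcal L$ and every $y\in Y$ that agrees with $v+f$ on the active sites.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The union of the three routes contains a path of good squares between the squares of $t_i$ and $t_{i'}$. In each connector on this path, choose a clean link from its active site to each of the two facing entries. Put 1 on the ports of these links and on $t_i,t_{i'}$. Each square of the path now has exactly two entry ports equal to 1, and we extend them to an element of $\Phi_b$.

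(2) We have $Z=v+\prod_b\Phi_b$, and $f$ changes the two ports of each link equally.

(3) Let $S$ consist of the active sites and the midpoints of the links between active sites that are clean under $v$. Then $\delta(S)$ consists of the ports of active sites that do not lie on these links. The vector $v$ is even at every site, and the omitted ports come in equal pairs. So $v|_{\delta(S)}$ is even. Obtain the odd vector $\kappa$ from it by flipping the bit at $t_1$.

The vector $y$ is even at every site, and by (2) it is even at every midpoint in $S$. On $\delta(S)$, the vector $f$ vanishes outside the terminals. Hence $y$ differs from $\kappa$ exactly at the terminals indexed by $W(f)$.
\end{proof}

\subsection{A pseudo-density}

Fix $(\omega,v)$ with a successful pattern. Let $j=\lfloor(k-1)/8\rfloor\ge1$. For $T\subseteq[k]$ and $f\in\mathcal L$, put $\chi_T(f)=(-1)^{|T\cap W(f)|}$, and define
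\[
D(f)=\sum_{T\subseteq[k],\ |T|\le4j}\chi_T(f).
\]
Clearly $|D(f)|\le2^k$.

\begin{lemma}\label{lem:pseudo}
We have $\E_{f\in\mathcal L}\,D(f)\bigl(|W(f)|-\tfrac12\bigr)=-\tfrac12$. Every matrix-valued function $X$ on $Z$ of degree at most $j$ satisfies
\[
\E_{f\in\mathcal L}\,D(f)\,\|X(v+f)\|_F^2\ge0.
\]
\end{lemma}
\begin{proof}
By Lemma \ref{lem:flow}(1), the linear map $\tau$ is onto the even subsets of $[k]$. So $W(f)$ is a uniform odd subset, and $\E\chi_T=0$ unless $T=\emptyset$ or $T=[k]$. Since $8j<k$, it follows that
\begin{equation}\label{eq:moment}
\E\,D\chi_T=1\qquad\text{whenever }|T|\le4j.
\end{equation}
The first assertion follows from $|W|=\sum_i(1-\chi_{\{i\}})/2$.

For the second, write $X(v+f)=\sum_\psi\psi(f)X_\psi$. Here $\psi$ ranges over the $\pm1$-valued characters of $\prod_b\Phi_b$ that depend on at most $j$ blocks. Call two of them \emph{equivalent} if they agree on $\ker\tau\subseteq\mathcal L$. The function $D$ is invariant under shifts by $\ker\tau$. Hence $\E\,D\psi\psi'=0$ for inequivalent $\psi,\psi'$.

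Suppose $\psi$ and $\psi'$ are equivalent. On $\mathcal L$ we then have $\psi\psi'(f)=(-1)^{|T\cap\tau(f)|}$ for some $T\subseteq[k]$, which we may replace by its complement. The character $\psi\psi'$ depends on at most $2j<k$ blocks. Some horizontal route and at least $k-2j$ vertical routes avoid these blocks. Let $i,i'$ be two such vertical routes. Lemma \ref{lem:flow}(1) gives $f$ with $\tau(f)=\{i,i'\}$ and $\psi\psi'(f)=1$, so $T$ contains both of $i,i'$ or neither. We may therefore choose $T$ with $|T|\le2j$.

Fix a representative $\psi_0$ of an equivalence class. On $\mathcal L$, each member of the class has the form $\psi=\varepsilon_\psi\psi_0\chi_{T_\psi}$, with $\varepsilon_\psi=\pm1$ and $|T_\psi|\le2j$. By \eqref{eq:moment}, two members satisfy $\E\,D\psi\psi'=\varepsilon_\psi\varepsilon_{\psi'}$. Consequently,
\[
\E\,D(f)\,\|X(v+f)\|_F^2=\sum_{\text{classes }\Psi}\Bigl\|\sum_{\psi\in\Psi}\varepsilon_\psi X_\psi\Bigr\|_F^2\ge0.\qedhere
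\]
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem \ref{thm:full}(2)]
Let $K=\lfloor\sqrt n/\log^3n\rfloor$, and let $G$ be the graph that Lemma \ref{lem:gadget} builds from our network. By \eqref{eq:size}, it has at most $n$ vertices when $n$ is large. Add isolated vertices until it has exactly $n$. Let $Q$ be as in the theorem, and put $r=\sxc(Q)+1$.

For odd $U$, the function $|U|-\frac12-2x(E(U))$ is nonnegative on $Q$, because $(1+\frac1{2n})(|U|-1)\le|U|-\frac12$. Its values at matchings lie in $[\frac12,n]$. Lemmas \ref{lem:fact} and \ref{lem:gadget} give psd matrices $A_{S,\kappa}$ and $B(y)$ of order at most $r$ with
\[
\tr\bigl(A_{S,\kappa}B(y)\bigr)=\viol(S,\kappa;y)-\tfrac12,\qquad\tr A_{S,\kappa}\le n,\qquad\tr B(y)\le r.
\]
By Lemma \ref{lem:param}, we can apply Lemma \ref{lem:roots} to $B$, with $j$ as above. Since $j+1\ge k/8$ and $\theta=2^{24}$, we obtain $R_\omega$ with
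\begin{equation}\label{eq:upper}
\E_\omega\E_{z\in Z}\|R^{\rm hi}_\omega(z)\|_F^2\le2r^2\,8^{-k}.
\end{equation}

Fix $(\omega,v)$ with a successful pattern, and let $A$ be the matrix of the test in Lemma \ref{lem:flow}(3). Put $X=R_\omega A^{1/2}$, and define $X^{\rm lo}$ and $X^{\rm hi}$ in the same way. For $f\in\mathcal L$,
\[
\|X(v+f)\|_F^2=\tr\bigl(A\,g_\omega(v+f)\bigr)=|W(f)|-\tfrac12\le k.
\]
Let $\eta=\E_f\|X^{\rm hi}(v+f)\|_F^2$. At every point we have
\[
\bigl|\,\|X^{\rm lo}\|_F^2-\|X\|_F^2\,\bigr|\le2\|X\|_F\|X^{\rm hi}\|_F+\|X^{\rm hi}\|_F^2.
\]
Lemma \ref{lem:pseudo}, the bound $|D|\le2^k$ and the Cauchy--Schwarz inequality now give
\[
\tfrac12\le\E_f\,D(f)\bigl(\|X^{\rm lo}(v+f)\|_F^2-\|X(v+f)\|_F^2\bigr)\le2^k\bigl(2\sqrt{k\eta}+\eta\bigr).
\]
This forces $\eta\ge4^{-k}/(36k)$. Since $A\preceq nI$, we conclude that
\begin{equation}\label{eq:lower}
\E_{f\in\mathcal L}\|R^{\rm hi}_\omega(v+f)\|_F^2\ge\frac{4^{-k}}{36kn}.
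\end{equation}

The space $\mathcal L$ depends only on the pattern. By Lemma \ref{lem:flow}(2), for fixed $\omega$ the points $v\in Z$ with a successful pattern are partitioned into cosets $v+\mathcal L$. Inequality \eqref{eq:lower} bounds the average over each such coset. By Lemma \ref{lem:perc}, the left side of \eqref{eq:upper} is therefore at least $4^{-k}/(72kn)$. Hence
\[
r^2\ge\frac{2^k}{144kn},
\]
and $k\ge K/2$ gives $\sxc(Q)\ge2^{\Omega(\sqrt n/\log^3n)}$.
\end{proof}

\section{Hardness for $T$-joins on apex graphs}\label{sec:apex}

It remains to prove the third statement of Theorem \ref{thm:full}. Here the apex vertex of \cite{MP} appears explicitly.

\begin{proof}[Proof of Theorem \ref{thm:full}(3)]
Take the graph $G=(V,E)$ of the second statement, with $\lfloor n/2\rfloor$ vertices. Add a vertex $a$ adjacent to all of $V$. Let $T=V$ if $|V|$ is even, and let $T=V\cup\{a\}$ otherwise.

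Every $T$-join satisfies $x(\delta(v))\ge1$ for all $v\in V$. So the points satisfying all these inequalities with equality form a face of the $T$-join polytope. A $T$-join in this face consists of a matching of $G$ and the edges from $a$ to its unmatched vertices. Every matching of $G$ arises in this way. Thus the face projects onto $P(G)$, and the lower bound carries over.

Finally, $P(G)$ is the stable set polytope of the line graph of $G$. This line graph is claw-free and has at most $n$ vertices. It is planar because $G$ is planar and has maximum degree 3.
\end{proof}

This completes the proofs of Theorem \ref{thm:full}, Corollary \ref{cor:dich} and Theorem \ref{thm:weak}.

\section{Conclusions and future directions}\label{sec:concl}

On a minor-closed class, matching polytopes have semidefinite lifts of polynomial size exactly when the treewidth is bounded. In the plane, the freedom to leave vertices unmatched separates small linear programs from exponentially large semidefinite ones.

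Our lower and upper bounds differ by a polylogarithmic factor in the exponent, and we have not optimized the constants. The loss comes from the factor $q\,\ell^{2/q}$ in \eqref{eq:cond}. A version of Lemma \ref{lem:roots} that is independent of the number of blocks could lead to the bound $2^{\Omega(\sqrt n)}$.

Theorem \ref{thm:full} also shows that semidefinite $(1+\varepsilon)$-approximations of planar matching polytopes cannot have size polynomial in $n$ and $1/\varepsilon$. Finding the optimal dependence on $\varepsilon$ is a natural next step.

\end{document}
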